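\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\bf When do the world stock markets merge into one:\\
time zones versus noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markets in different time zones close at different hours, so a collective
mode common to them is spread over several lags. We determine when this mode
can be separated from noise. Our Gaussian model allows any number of markets,
arbitrary unknown correlations inside each, and a general finite-range
lead--lag pattern linking one portfolio per market. The number of stocks is
proportional to the time window. The answer depends on one explicit number
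$\Lambda$. For $\Lambda>1$ a suitably synchronized matrix develops a single
zero mode, whose eigenvector has the best possible accuracy. The whole
lead--lag pattern can then be recovered without knowing the closing times.
For $\Lambda<1$ no method can reliably detect the coupling or tell which
market leads. Canonical correlations of returns shifted by whole days miss
this limit by a factor of up to two.
\end{abstract}

\section{Introduction}

A financial correlation matrix holds a little collectivity and a great deal
of noise, and random matrix theory is the usual means of telling them
apart~\cite{Lalo}. For markets in different time zones there is a further
difficulty, since returns carrying the same date do not cover the same hours.
Dro\.zd\.z, Gr\"ummer, Ruf and Speth~\cite{Droz} found that the two large
eigenvalues of the joint DAX and Dow Jones matrix give way to a single one
when the DAX returns are advanced by a day. They concluded that the two
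markets merge and that the Dow Jones leads, and they suggested that other
markets take part too. Later studies included many more indices~\cite{Masl}.
Econometrics offers corrections for non-synchronous trading~\cite{LoMa} and
time-zone models with strong factors~\cite{Lint}. These works do not determine
the best correction when the number of stocks is comparable to the number of
days.

Sharp answers exist for correlations at equal times. For two data sets with
unknown covariances, the largest canonical correlation separates from the
noise above a threshold found in~\cite{Bao}. The accuracy of its eigenvector
is given in~\cite{Bykh}, and the limits of eigenvalue tests below the
threshold in~\cite{John}. Optimal spectral methods have recently been obtained
for two data sets with known covariances~\cite{Du} and for any number of
spiked Wigner matrices~\cite{Yang}. Dynamic and multi-set versions of
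canonical analysis are also in use~\cite{Bril}, but to our knowledge their
sharp detection limit has not been found.

Below we solve the problem with delays, for any number of markets. The delays
cannot be removed by re-dating the returns, because the coupling between two
markets is an operator in time and occupies several lags at once. We obtain
the threshold for merging, a matrix that attains it, and a consistent
estimator of the lead--lag pattern everywhere above it. A spectral statistic
of this kind, with an outlier pinned at a known place, is in the spirit of the
linearized mean-field equations of~\cite{Du,Yang}. We also share
with~\cite{Du} the use of Gordon's inequality and of a scan over trial
parameters.

\section{Synchronized world matrix}

Consider a fixed number $K\ge2$ of markets. The centered returns of the $N_a$
stocks of market $a$ over $T$ days form an $N_a\times T$ matrix $M_a$. We put
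$c_a=N_a/T$ and $d_a=1-c_a$. As $T\to\infty$ these ratios converge to limits
in $(0,1)$, denoted by the same letters. The model is
\begin{equation}
M_a=A_aW_a ,\label{model}
\end{equation}
where $A_a$ is an arbitrary unknown invertible matrix. All rows of the $W_a$
except the first consist of independent standard Gaussians. The first rows
$x_a\in\R^T$ are independent of the others and jointly centered Gaussian, with
\begin{equation}
\E\,x_a(t)x_b(t+k)=\gamma_{ab}(k),\qquad \gamma_{aa}(k)=\delta_{k0}.
\end{equation}
Each market taken alone thus has independent days and an arbitrary covariance,
which may include a strong local mode and any sector structure. The series
$x_a$ is the return of the unknown portfolio through which it is coupled to
the world.

Let $\Gamma$ be the $KT\times KT$ covariance of $x=(x_1,\dots,x_K)$, and let
$\Gamma(\omega)=\sum_k\gamma(k)\exp(ik\omega)$ be its $K\times K$ symbol. We
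call $\Gamma$ \emph{admissible} if $\gamma(k)=0$ for $|k|$ beyond some $k_0$,
if $\Gamma(\omega)$ is positive definite for all $\omega$, and if the pairs
with $\gamma_{ab}\not\equiv0$ form a connected graph. Independent markets
correspond to $\Gamma=I$.

The basic example is a Brownian world factor, to which all stocks respond
instantly, added to independent local noises of arbitrary covariance.
Whitening the local noise and rotating gives (\ref{model}). Let $\rho_a\in(0,1)$
be the share of the variance of $x_a$ due to the world factor. If market $a$
closes a fraction $\theta$ of a day after market $b$, the overlaps of the
return intervals give
\begin{equation}
\gamma_{ab}(0)=r(1-\theta),\qquad \gamma_{ab}(1)=r\theta,\qquad
r=\sqrt{\rho_a\rho_b},\label{clock}
\end{equation}
and zero at other lags. Here time is measured by accumulated variance.

A vector in $\R^K$ will also denote the diagonal matrix that is constant on
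each market. Let $U_a\subset\R^T$ be the row space of $M_a$, and
$\U=\bigoplus_aU_a$. We define the \emph{synchronized matrix} $H_\Gamma$ as
the compression to $\U$ of
\begin{equation}
Q=\Gamma^{-1}-d .
\end{equation}
In terms of $\hat M_a=(M_aM_a^\top)^{-1/2}M_a$ its blocks are
$\hat M_a(\Gamma^{-1})_{ab}\hat M_b^\top-d_a\delta_{ab}I$. Its spectrum does
not depend on the $A_a$. Since it involves an inverse covariance, collectivity
appears in its lowest eigenvalues $\lambda^1\le\lambda^2$. We regard the
lowest unit eigenvector $y=(y_1,\dots,y_K)$ as an element of $\U$, so that
$y_a$ is the return series of a portfolio in market $a$.

The control parameter is
\begin{equation}
\Lambda=\lambda_{\max}\Big(\sqrt{d_ad_b}\;m_{ab}\Big)_{a,b=1}^K,\qquad
m_{ab}=\sum_k\gamma_{ab}(k)^2 .\label{Lambda}
\end{equation}
Writing $\int$ for the average over $\omega\in[0,2\pi]$, consider the
equations for $e\in\R^K$
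\begin{equation}
(d_a+e_a)\,g_a(e)=d_a,\qquad
g_a(e)=\int\big[(\Gamma(\omega)^{-1}+e)^{-1}\big]_{aa}.\label{fix}
\end{equation}
We shall see that for $\Lambda>1$ they have a unique positive solution. We
then put $q_a=1-g_a(e)=e_a/(d_a+e_a)$. For $\Lambda<1$ we put $q_a=0$.

\section{Results}

All limits below are in probability, and inequalities between random
quantities hold with probability tending to one.

\begin{theorem}
Let $\Gamma$ be admissible with $\Lambda\ne1$. There is $\delta>0$ such that,
whatever the $A_a$, $\lambda^1(H_\Gamma)\ge\delta$ for independent markets.
For markets coupled by $\Gamma$ the following holds.

{\rm(a)} If $\Lambda>1$, then $\lambda^1\to0$, $\lambda^2\ge\delta$, and
$\cos^2(y_a,x_a)\to q_a$ for every $a$.

{\rm(b)} If $\Lambda<1$, then $\lambda^1\ge\delta$.

{\rm(c)} There is a distribution of the $A_a$, not depending on $\Gamma$,
under which every estimator $\hat x_a$ satisfies
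$\cos^2(\hat x_a,x_a)\le q_a+o_P(1)$. If $\Lambda<1$, the laws of the data for
coupled and for independent markets are then mutually contiguous.
\end{theorem}

Mutual contiguity means that the two laws have the same events of vanishing
probability, so no test can make both of its errors tend to zero. By
transitivity the same holds for any two patterns with $\Lambda<1$, such as a
lead and its time reverse.

Above the threshold $\Gamma$ need not be known. Let $\G$ be any compact set of
admissible patterns with common range $k_0$ and with $\Lambda>1$. Let $\G_T$
be a $1/T$-net in $\G$, which can be taken of polynomial size. For a trial
pattern $\Gamma^\circ\in\G$ compute $e^\circ,q^\circ$ from (\ref{fix}) and the
lowest eigenvector $y$ of $H_{\Gamma^\circ}$. Put
$z=(T\sum_aq^\circ_a)^{1/2}\,((\Gamma^{\circ})^{-1}+e^\circ)\,y$ and
\begin{equation}
\Delta(\Gamma^\circ)=|H_{\Gamma^\circ}y|+\sum_{a<b}\sum_{|k|\le k_0}
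\Big|\frac1T\sum_tz_a(t)z_b(t+k)-e_a^\circ e_b^\circ\gamma^\circ_{ab}(k)\Big|.
\label{Delta}
\end{equation}

\begin{theorem}
{\rm(a)} The statistic $\min_{\G_T}\lambda^1(H_{\Gamma^\circ})$ exceeds a
positive constant for independent markets, and is at most $o_P(1)$ for markets
coupled by any $\Gamma\in\G$.

{\rm(b)} In the latter case a minimizer $\hat\Gamma$ of $\Delta$ over $\G_T$
satisfies
\[
\min_{\sigma\in\{\pm1\}^K}\ \max_{a,b,k}\
|\hat\gamma_{ab}(k)-\sigma_a\sigma_b\gamma_{ab}(k)|\to0 ,
\]
and the lowest eigenvector of $H_{\hat\Gamma}$ attains the optimal accuracies
$q_a$.
\end{theorem}

The signs are unavoidable, because $x_a\to-x_a$ can be absorbed in $A_a$.

It is instructive to apply these statements to (\ref{clock}). For two markets
$\Lambda>1$ becomes
\begin{equation}
r^2\big[\theta^2+(1-\theta)^2\big]>\sqrt{\frac{c_1c_2}{d_1d_2}} .\label{two}
\end{equation}
We show at the end of this section that the largest canonical correlation of
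returns shifted by whole days stays at the noise edge unless (\ref{two}) holds
with the bracket replaced by $\max\{\theta,1-\theta\}^2$. Shifting is
therefore strictly inferior for every $0<\theta<1$, and by a factor of two at
$\theta=1/2$. Without delay and with $c_1=c_2=c$, (\ref{fix}) gives
$q=(dr^2-c)/(d^2r^2-c^2)$, in agreement with~\cite{Bykh}.

For $K$ markets of $n$ stocks each, $\Lambda>1$ reads
\begin{equation}
T>n\,(1+1/\mu),\qquad \mu=\lambda_{\max}(m)-1 .
\end{equation}
If all $\rho_a=\rho$, then for any closing times
\begin{equation}
\rho^2(K-1)\,\frac{2K-1}{3K}\;\le\;\mu\;\le\;\rho^2(K-1).
\end{equation}
The upper bound follows from $m_{ab}\le\rho^2$. For the lower one, order the
closing times around the clock. The $K$ arcs spanning $j$ steps have mean
length $j/K$, and $\theta^2+(1-\theta)^2$ is convex, so the mean row sum of
$m$ is smallest for even spacing. In that case $m$ is circulant and equality
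holds. Thus time zones lengthen the required $T-n$ by a factor of at most
$3K/(2K-1)$, and with many markets the window can be far shorter than the
total number of stocks. For two markets, on the other hand, (\ref{two}) never
holds when $T\le N_1+N_2$. A window that short, as used in~\cite{Droz}, needs
extra structure, such as the coupling being carried by the dominant local
modes.

Equation (\ref{clock}) also bears on leadership. For $\theta>1/2$ it gives
$\gamma(1)>\gamma(0)>\gamma(-1)=0$, the ordering seen in~\cite{Droz}, although
neither market responds first. This is the familiar effect of non-synchronous
trading~\cite{LoMa}. A genuine lead is shown by correlations at lags where the
return intervals do not overlap, and Theorem 2 recovers these too.

We now turn to the proofs. Let $P_a$ project on market $a$, and put
$\tau_a(B)=T^{-1}\tr P_aB$ and $\tau=\sum_a\tau_a$. A matrix is called bounded
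if its operator norm is $O(1)$. The matrix $\Gamma$ differs from a block
circulant by bounded rank, and both have spectra in a fixed compact subset of
$(0,\infty)$. Hence normalized traces of the expressions below converge to
integrals of their symbols. We also use freely that a bounded Gaussian
quadratic form is within $\epsilon T$ of its mean except with exponentially
small probability.

Let $V_a$ be the span of rows $2,\dots,N_a$ of $W_a$, and $\V=\bigoplus V_a$.
The $V_a$ are independent uniformly random subspaces, independent of $x$, and
$U_a=V_a+\R x_a$. Let $G$ be the inverse of the compression of $Q$ to $\V$,
extended by zero, and put $J=I-GQ$.

\paragraph{1. The equations (\ref{fix}).}
They read $F(e)=e$, where $F_a(e)=d_a(1/g_a(e)-1)$. Call $e$ \emph{feasible}
if $d+e>0$, $\Gamma(\omega)^{-1}+e\succ0$ for all $\omega$, and $F(e)>e$
componentwise. We have $F(0)=0$ and $\partial F_a/\partial e_b(0)=d_am_{ab}$.
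This matrix has a positive eigenvector $p$ with eigenvalue $\Lambda$. So for
small $\epsilon>0$, the vector $\epsilon p$ is feasible if $\Lambda>1$, and
$-\epsilon p$ is feasible if $\Lambda<1$.

The formula
\[
1/g_a(e)=\min\Big\{\int v(\omega)^*(\Gamma(\omega)^{-1}+e)v(\omega):\
\int v_a=1\Big\}
\]
shows that $F_a$ is nondecreasing and concave. For $e>0$ the analytic function
$s\mapsto F_a(se)$ has slope $d_a(me)_a>d_ae_a$ at zero, and slope at most
$d_ae_a$ at infinity. It is therefore strictly concave. If $e,e'$ were
positive fixed points with $s=\min_ae'_a/e_a<1$, then
$e'=F(e')\ge F(se)>se$, which is absurd. So there is at most one positive
fixed point; existence is shown in Step 3.

At that point strict concavity gives $DF(e)e<e$. Since $DF\ge0$ entrywise,
$I-DF(e)$ is invertible, and $e$ depends continuously on $\Gamma$. Moreover,
for small $\eta>0$,
\begin{equation}
F((1-\eta)e)-(1-\eta)e\ge{\rm const}\cdot\eta>0 .\label{inside}
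\end{equation}

\paragraph{2. A gap for the noise.}
In the following lemma $Q$ may be any bounded deterministic symmetric matrix,
and $\dim V_a$ may be $N_a-1$ or $N_a$.

\begin{lemma}
Let $\xi>0$ be a fixed vector and $R=(Q+\xi)^{-1}$. Suppose that
$Q+\xi\succeq\delta_0$ and $\xi_a\tau_a(R)\le d_a-\delta_0$ for some
$\delta_0>0$. Then for some $\delta>0$ we have $Q\succeq\delta$ on $\V$,
except with exponentially small probability. For $h$ independent of $\V$ with
$|h|=O_P(\sqrt T)$,
\begin{equation}
h^\top Gh\le h^\top Rh+o_P(T).\label{weak}
\end{equation}
\end{lemma}

\begin{proof}
Condition on $h$, with $|h|\le C\sqrt T$. Fix $\delta>0$ with
$2\delta\le d_a/\tau_a(R)-\xi_a$ for all $a$, and put
$f(v)=v^\top Qv-2h^\top v+h^\top Rh-2\delta|v|^2$. Write $V_a=\ker Z_a$ with
$Z_a$ standard Gaussian. On $|v|\le C_1\sqrt T$, $|w_a|\le C_2$, compare
\[
X_{vw}=\sum_a\big(w_a^\top Z_av_a+\zeta_a|w_a||v_a|\big),\qquad
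Y_{vw}=\sum_a\big(|v_a|\,\eta_a^\top w_a-|w_a|\,\phi_a^\top v_a\big),
\]
where $\zeta_a,\eta_a,\phi_a$ are independent standard Gaussian scalars and
vectors. (Block comparisons of this type appear in~\cite{Akht}.) The
covariance of $X$ minus that of $Y$ is
\[
\sum_a(|v_a||v_a'|-v_a^\top v_a')(|w_a||w_a'|-w_a^\top w_a') ,
\]
which is nonnegative and vanishes for $v=v'$. Under these conditions Gordon's
theorem~\cite{Gord} states that $\min_v\max_w(f+X)$ is stochastically larger
than $\min_v\max_w(f+Y)$.

Put $r_a=|v_a|/\sqrt T$ and $\mu_a=\sqrt{d_a}\,r_a/\tau_a(R)$, and take $C_2$
larger than all possible $2\mu_a$. Choosing $w_a=2\mu_a\eta_a/|\eta_a|$ and
completing the square in $v$, we get
\begin{align*}
f+\max_wY&\ge h^\top Rh-(h+\mu\phi)^\top R(h+\mu\phi)
+\sum_a\big[2\mu_a|\eta_a||v_a|-(\xi_a+2\delta)|v_a|^2\big]\\
&\ge T\sum_a\big[d_a/\tau_a(R)-\xi_a-2\delta\big]r_a^2-\epsilon T
\;\ge\;-\epsilon T .
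\end{align*}
The second line uses the concentration of finitely many forms in $\phi$ and
$\eta$. For each $\epsilon>0$ it therefore holds for all $v$ at once, except
with exponentially small probability.

The event that all $\zeta_a\le0$ has probability $2^{-K}$ and is independent
of $\V$. On it $\max_wX_{vw}=0$ for $v\in\V$. Hence $f\ge-\epsilon T$ on the
ball in $\V$, again except with exponentially small probability. Taking $h=0$
and $|v|=\sqrt T$ gives the gap. Taking $v=Gh$, which lies in the ball if
$C_1$ is large, gives (\ref{weak}).
\end{proof}

For $Q=\Gamma^{-1}-d$ the lemma applies with $\xi=d+e$ for every feasible $e$.
Applied to $\U$ itself, it proves the claim of Theorem 1 for independent
markets.

\paragraph{3. The resolvent of the noise.}
From now on $\xi=d+e$ and $R=(\Gamma^{-1}+e)^{-1}$.

\begin{lemma}
If $\Lambda>1$, then (\ref{fix}) has a positive solution $e$, and for this
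solution $\tau(BG)-\tau(BR)\to0$ for every bounded deterministic $B$.
\end{lemma}

\begin{proof}
Replace $G$ by $\psi(\Pi_\V Q\Pi_\V)$, where $\Pi_\V$ projects on $\V$ and
$\psi$ is smooth and compactly supported, with $\psi(0)=0$ and $\psi(s)=1/s$
for $\delta/2\le s\le\|Q\|+1$. By Lemma 1 this changes $G$ and its derivatives
only on an exponentially unlikely event. The replacement is Lipschitz, in the
Hilbert--Schmidt norm, in the Haar rotations that generate $\V$. By the
Poincar\'e inequality on $SO(T)^K$, normalized traces of products of $G$ with
bounded matrices then have variance $O(T^{-2})$.

Rotate $V_a$ with generator $D=E_{ij}-E_{ji}$, where $E_{ij}$ are matrix units
and $i,j$ belong to block $a$. The derivative of $G$ is $JDG-GDJ^\top$, and by
invariance its mean vanishes. Multiply it on the left by $B$, take the $(i,j)$
entry and sum over $i,j$. The terms without two separate traces sum to $O(T)$,
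so
\[
\E\big[\tau_a(BJ)\tau_a(G)-\tau_a(BG)\tau_a(J)\big]=O(1/T).
\]
Since $P_a$ commutes with $\Pi_\V$, we have $\tau_a(J)=1-\dim V_a/T\to d_a$.
Put $\bar G=\E G$ and $\bar e_a=d_a/\tau_a(\bar G)-d_a$. Factorizing the
expectations and summing over $a$ gives
\begin{equation}
\tau(B)=\tau\big(B\bar G(\Gamma^{-1}+\bar e)\big)+o(1).\label{loop}
\end{equation}
On the gap event $G\succeq\Pi_\V/\|Q\|$, so $\bar e$ is bounded. Taking $h$
standard Gaussian on block $a$ in (\ref{weak}) gives
$\limsup\tau_a(\bar G)\le g_a(\epsilon p)<1$, so $\bar e$ is positive and
bounded away from zero. Replacing $B$ by $(\Gamma^{-1}+\bar e)^{-1}B$ in
(\ref{loop}) yields
$\tau(B\bar G)=\tau(B(\Gamma^{-1}+\bar e)^{-1})+o(1)$. With $B=P_a$, every
limit point of $\bar e$ is a positive solution of (\ref{fix}). Uniqueness
completes the proof.
\end{proof}

\paragraph{4. The zero mode.}
Let $Q,G,J,R,e$ now be built from a trial pattern $\Gamma^\circ$, while the
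data are coupled by $\Gamma$. Every vector of $\U$ has the form $Ju+v$, with
$u=\alpha x$, $\alpha\in\R^K$ and $v\in\V$. Since $QJu\perp\V$,
\begin{equation}
(Ju+v)^\top Q(Ju+v)=T\,\alpha^\top S_T\,\alpha+v^\top Qv,\qquad
(S_T)_{ab}=T^{-1}x_a^\top QJx_b .\label{schur}
\end{equation}
Also ${\rm dist}(x_a,V_a)^2/T\to d_a$ and $J$ is bounded, so $|Ju+v|^2$ is
comparable to $T|\alpha|^2+|v|^2$. Define the $K\times K$ matrix
\begin{equation}
S=\xi-\xi n\xi,\qquad n_{ab}=\int R_{ab}(\omega)\Gamma_{ba}(\omega),\label{S}
\end{equation}
and note that $Q-QRQ=\xi-\xi R\xi$. For feasible $e$, inequality (\ref{weak})
with $h=Qu$ and a net of vectors $\alpha$ gives $S_T\succeq S-o_P(1)$. At the
positive fixed point Lemma 2 gives $S_T\to S$.

Take $\Gamma^\circ=\Gamma$. If $\Lambda<1$, choose $e=-\epsilon p$. As
$\epsilon\to0$, $S$ tends to $d-dmd\succ0$. With (\ref{schur}) this proves
Theorem 1(b).

If $\Lambda>1$, take the fixed point and write $\xi\alpha=es$ with
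$s\in\R^K$. Put $\tilde\Gamma=e^{1/2}\Gamma(\omega)e^{1/2}$ and
$\tilde R=e^{1/2}R(\omega)e^{1/2}=\tilde\Gamma(I+\tilde\Gamma)^{-1}$. Then
$e_a^2/\xi_a=e_aq_a=\int(\tilde\Gamma-\tilde R)_{aa}
=\int(\tilde\Gamma\tilde R)_{aa}$. In an eigenbasis of $\tilde\Gamma$, with
eigenvalues $\beta_i$,
\[
\alpha^\top S\alpha=\int\tr\big(s^2\tilde\Gamma\tilde R-\tilde Rs\tilde\Gamma s\big)
=\frac12\int\sum_{i,j}
\frac{|s_{ij}|^2(\beta_i-\beta_j)^2}{(1+\beta_i)(1+\beta_j)}\ge0 .
\]
Equality holds exactly when the diagonal matrix $s$ commutes with every
$\Gamma(\omega)$. By connectedness this means that $s$ is constant. Hence
$S\succeq0$, and its kernel is spanned by $q=e/\xi$. Now (\ref{schur}) gives
$\lambda^1\to0$, $\lambda^2\ge\delta$, and
\begin{equation}
y=\pm Ju/|Ju|+o_P(1),\qquad u=qx .\label{vec}
\end{equation}

\paragraph{5. Accuracy of the eigenvector.}
Write $H=H_\Gamma$. For independent markets, given $U_a$, the vector $x_a$ has
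a uniform direction in $U_a$ and an independent $\chi_T$ length. Its density
on $U_a$ is thus proportional to $|x_a|^{T-N_a}\exp(-|x_a|^2/2)$. Coupling
multiplies the joint law by $\ell(x)$, the density of ${\cal N}(0,\Gamma)$
relative to ${\cal N}(0,I)$. The likelihood ratio of $\U$ is therefore
\begin{gather}
L(\U)=C_T\int_\U \exp(-x^\top Hx/2)\,\Phi(x)\,dx,\label{L}\\
\Phi=\exp\Big[-\frac T2\sum_ad_a(s_a-1-\ln s_a)\Big]\le1,\qquad
s_a=|x_a|^2/T,\nonumber
\end{gather}
with $C_T$ deterministic. The normalized integrand is the conditional density
of $x$ given $\U$. This is the origin of the term $-d$ in $Q$.

Let $\Omega=\E[xx^\top|\,\U]$. Integration by parts on $\U$ gives
$H\Omega=I_\U-\E[Dxx^\top|\,\U]$, where $D_a=d_a(1-1/s_a)$. Unconditionally
$Ts_a$ is $\chi^2_T$, so $\E\|D\||x|^2=O(\sqrt T)$. In the trace norm,
therefore,
\begin{equation}
H\Omega=I_\U+O_P(\sqrt T),\qquad \tr P_a\Omega=T+O_P(\sqrt T).\label{stein}
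\end{equation}

Let $\Lambda>1$, and let $H^+$ be the inverse of $H$ on $y^\perp\cap\U$. Since
$\lambda^2\ge\delta$ and $\Omega$ is symmetric, (\ref{stein}) gives, in the
trace norm,
\begin{equation}
\Omega=(y^\top\Omega y)\,yy^\top+H^++O_P(\sqrt T).\label{Om}
\end{equation}
The matrix $H^+-G$ has bounded rank and norm, so $\tau_a(H^+)\to g_a$. Tracing
(\ref{Om}) over block $a$, with $\bar q=\sum_aq_a$, we find
\[
y^\top\Omega y/T\to\bar q,\qquad |y_a|^2\to q_a/\bar q .
\]
For $u=qx$, Lemma 2 gives $x^\top Ju/T\to\lim\tau(Re\Gamma)
=\lim\tau(\Gamma-R)=\bar q$. As in the proof of that lemma, $|Ju|^2/T$
concentrates around a deterministic sequence. By (\ref{vec}) so does
$(y^\top x)^2/T$. The latter is uniformly integrable and its conditional mean
tends to $\bar q$. Hence
\begin{equation}
(y^\top x)^2/T\to\bar q,\qquad |Ju|^2/T\to\bar q .\label{norm}
\end{equation}

Let $b$ be a unit vector in block $a$ computed from $\U$ and independent
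randomness. By (\ref{Om}), the part of $x$ orthogonal to $y$ contributes only
$O_P(T^{1/4})$ to $b^\top x$. So
\[
(b^\top x)^2/T=\bar q\,(b^\top y)^2+o_P(1)\le q_a+o_P(1),
\]
with equality for $b=y_a/|y_a|$. This completes Theorem 1(a), and proves
optimality among such estimators.

\paragraph{6. Below the threshold.}
If $\Lambda<1$, then $H\succeq\delta$, and (\ref{stein}) gives
$\Omega=H^{-1}+O_P(\sqrt T)$. Hence $(b^\top x)^2=O_P(\sqrt T)$ for every $b$
as above, and $\tr P_aH^{-1}=T+O_P(\sqrt T)$.

Construct an independent-market sample $\U_0$, with matrix $H_0$, from the
same $\V$ and a standard Gaussian vector in place of $x$. Both $H$ and $H_0$
have spectra in $[\delta,\|Q\|]$, and they share a compression of codimension
$K$. Their log-determinants therefore differ by $O(1)$, as do
$\tr P_aH^{-1}$ and $\tr P_aH_0^{-1}$.

Under either ${\cal N}(0,H^{-1})$ or ${\cal N}(0,H_0^{-1})$, the variable
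$s_a$ thus has mean $1+O_P(T^{-1/2})$ and variance $O(1/T)$. By Chebyshev's
inequality the logarithm of the Gaussian average of $\Phi$ is $O_P(1)$ in both
cases. Then (\ref{L}) yields
\[
\ln L(\U)-\ln L(\U_0)=O_P(1).
\]
But $\E L(\U_0)=1$ and $\E[1/L(\U)]=1$. By Markov's inequality
$\ln L(\U_0)$ is bounded above in probability and $\ln L(\U)$ is bounded
below. Both are therefore $O_P(1)$, and the two laws of $\U$ are mutually
contiguous.

\paragraph{7. Arbitrary procedures.}
It remains to show that the full data can be made no more useful than $\U$.
Independently for each market (we drop its index), draw $\nu\in\R^N$ with
density proportional to $(1+|\nu|^2)^{-T/2}$. Set $A=(I+\nu\nu^\top)^{-1/2}O$,
where $O$ is orthogonal with first column $\hat\nu=\nu/|\nu|$. The covariance
$AA^\top$ then has a singular beta law of the kind studied in~\cite{Uhli},
and $x=(1+|\nu|^2)^{1/2}M^\top\hat\nu$.

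For independent markets the joint density of $(\nu,M)$ is proportional to
$\exp(-\frac12\tr MM^\top-\frac12|M^\top\nu|^2)$. Given $M$, the vector
$M^\top\nu$ is thus standard Gaussian on $U$. So $x$ has a uniform direction
in $U$, and $|x|^2=\beta+\chi^2_N$, where $\beta=|M^\top\hat\nu|^2$ is a
function of $M$ and of that direction. Call this law of all pairs $(x_a,M_a)$
$P'$. Let $P''$ be the law obtained by replacing each $|x_a|^2$ with an
independent $\chi^2_T$. The data have the same law under $P'$ and $P''$, and
that law is invariant under rotations of the time axis in each market.

The law $\ell P'$ is our coupled model with random $A_a$. Under $P''$ and
$\ell P''$, the pair $(x,\U)$ has the laws treated in Steps 5 and 6, and the
data arise from $\U$ by one and the same independent randomization. The
assertions of Theorem 1(c) therefore hold for $P''$ and $\ell P''$.

Writing $f_k$ for the $\chi^2_k$ density, the density of $\ell P'$ relative to
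$\ell P''$ is $\prod_af_{N_a}(|x_a|^2-\beta_a)/f_T(|x_a|^2)$. The factor
$\ell$ does not change the law of any single market. So under both laws
$|x_a|^2$ is $\chi^2_T$ and $\beta_a=T-N_a+O_P(\sqrt T)$. By the local limit
theorem the logarithm of this density is $O_P(1)$ under both. The two laws are
thus mutually contiguous, which proves Theorem 1(c).

\paragraph{8. Recovering the lead--lag pattern.}
The matrix $H_{\Gamma^\circ}$ is Lipschitz in the coefficients $\gamma^\circ$,
uniformly in $T$ and in the data. Theorem 2(a) thus follows from Theorem 1 by
compactness.

For (b), fix $\Gamma^\circ\in\G$ and use the notation of Step 4 at the fixed
point, so that $e=e^\circ$. The key fact is that $R^{-1}$ removes the spurious
cross-correlations created by the choice of portfolios. Namely, if $B$ is
bounded and symmetric with zero diagonal blocks, and $u=\alpha x$, then
\begin{equation}
(R^{-1}Ju)^\top B\,(R^{-1}Ju)=(\xi u)^\top B\,(\xi u)+o_P(T).\label{debias}
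\end{equation}
To prove this, put $Q_\epsilon=Q+\epsilon R^{-1}BR^{-1}$ and
$\xi_\epsilon=d+(1-C\epsilon^2)e$. To first order in $\epsilon$, the inverse
$(Q_\epsilon+\xi_\epsilon)^{-1}$ equals $R-\epsilon B$. As $\tau_a(B)=0$, the
perturbation of $Q$ changes its block traces only by $O(\epsilon^2)$, with a
leading constant independent of $C$. By (\ref{inside}), Lemma 1 then applies
to $Q_\epsilon,\xi_\epsilon$ for large $C$ and small $|\epsilon|\neq0$. Since
$Ju\in u+\V$, it gives
\begin{align*}
(Ju)^\top Q_\epsilon Ju
&\ge u^\top\big[\xi_\epsilon-\xi_\epsilon(Q_\epsilon+\xi_\epsilon)^{-1}
\xi_\epsilon\big]u-o_P(T)\\
&=u^\top(\xi-\xi R\xi)u+\epsilon\,(\xi u)^\top B(\xi u)
-O(\epsilon^2)T-o_P(T).
\end{align*}
At $\epsilon=0$ equality holds, by Lemma 2. Subtract it, divide by $\epsilon$,
and let $\epsilon\to0$ from both sides after $T\to\infty$. This gives
(\ref{debias}). Both sides are quadratic in $\alpha$, so it holds uniformly
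for bounded $\alpha$. Taking for $B$ a symmetrized shift between blocks
$a\ne b$, we see that the lag-$k$ cross-covariance of $R^{-1}Ju$ tends to
$\kappa_a\kappa_b\gamma_{ab}(k)$, where $\kappa=\xi\alpha$.

Let $\Delta_*(\Gamma^\circ)\le\Delta(\Gamma^\circ)$ be the minimum of the
right side of (\ref{Delta}) over all unit vectors $y\in\U$. Suppose that some
$y$ gives a value at most $\eta$, and write
$(T\sum q^\circ_a)^{1/2}y=Ju+v$. Pairing $H_{\Gamma^\circ}y$ with $v$ and with
the $x_a$ gives $|v|=O(\eta\sqrt T)$ and $S_T\alpha=O(\eta)$. Use $n_{aa}=g_a$
and $\xi_ag_a=d_a$ in (\ref{S}). We find that the bounded vector $\kappa$
satisfies, up to $O(\eta)+o_P(1)$,
\begin{equation}
c_a\kappa_a=\xi_a\sum_{b\ne a}\kappa_b\int R_{ab}\Gamma_{ba},\qquad
\kappa_a\kappa_b\,\gamma_{ab}=e_ae_b\,\gamma^\circ_{ab}\quad(a\ne b).
\label{ident}
\end{equation}
Suppose that (\ref{ident}) has an exact solution. Multiplying the first
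equation by $\kappa_a$ and inserting the second gives
\[
c_a\kappa_a^2=\xi_a\sum_{b\ne a}e_ae_b\int R_{ab}\Gamma^\circ_{ba}=c_ae_a^2 .
\]
The last equality is the relation $Sq=0$ of Step 4 for $\Gamma^\circ$. So
$\kappa_a=\pm e_a$, and $\Gamma^\circ$ equals $\Gamma$ up to signs.

For every other $\Gamma^\circ$ the residual of (\ref{ident}) is bounded below
on bounded sets of $\kappa$, and so $\Delta_*(\Gamma^\circ)$ exceeds a
positive constant. The function $\Delta_*$ is equicontinuous on $\G$,
uniformly in the data. By compactness such a bound holds uniformly outside any
neighborhood of the sign changes of $\Gamma$.

On the other hand (\ref{vec}), (\ref{norm}) and (\ref{debias}) give
$\Delta(\Gamma)\to0$. The gap $\lambda^2\ge\delta$ transfers this to the
nearest point of $\G_T$, which proves the consistency of $\hat\Gamma$. The
same gap, with $H_{\sigma\Gamma\sigma}=\sigma H_\Gamma\sigma$, gives the claim
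about the eigenvector. Theorem 2 is proved.

\paragraph{9. Shifts by whole days.}
Take $K=2$. A shift only relabels the lags, so consider lag zero. Let the
trial pattern be a pure same-day correlation $r_\circ\in(r_c,1)$, where
$r_c^4=c_1c_2/(d_1d_2)<1$. In (\ref{S}) we have $S_{aa}=c_a\xi_a$. The entry
$S_{12}$ is proportional to $\gamma_{12}(0)$, and by Step 4, $S$ is singular
when $\gamma_{12}(0)=r_\circ$. Hence $H_{\Gamma^\circ}\succ0$ whenever
$|\gamma_{12}(0)|<r_\circ$.

From the block form of $H_{\Gamma^\circ}$, this says that all squared sample
canonical correlations are below
$(c_1+d_1r_\circ^2)(c_2+d_2r_\circ^2)/r_\circ^2$. If
$|\gamma_{12}(0)|\le r_c$, we may let $r_\circ\downarrow r_c$. The bound
becomes $(\sqrt{c_1d_2}+\sqrt{c_2d_1})^2$, the noise edge
of~\cite{Bao,Bykh}. This proves the statement made after (\ref{two}).

\section{Summary}

The merging of markets across time zones has a sharp limit, $\Lambda=1$, in
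which every lag contributes through $\sum_k\gamma_{ab}(k)^2$. Above it, one
matrix shows the world market as a single zero mode and identifies the coupled
portfolios as accurately as any method can. It also yields all their lead--lag
correlations. Below it, neither the coupling nor its direction can be reliably
established without further knowledge of the internal structure of the
markets.

These results are asymptotic and concern Gaussian returns with one coupled
portfolio per market; we have not analyzed market data. The critical case
$\Lambda=1$, several coupled portfolios per market, and heavy-tailed returns
remain problems for further study.

\end{document}
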